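\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\di}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[$L^p$ Estimates for $\dbar$ on Hartogs Triangles]{A Short Proof of $L^p$ Estimates for the $\dbar$-Problem on Hartogs Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Khanh and Nguyen that the $\dbar$-problem on a rational Hartogs triangle has a solution operator bounded on $L^p$, $1<p<\infty$, and of its weighted form. The solution is an integral along the complex dilations of the triangle, and its estimate follows from a change of variables and Minkowski's inequality. The same argument covers irrational exponents and $p=1$.

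As an application we find the exact range of $L^p$ boundedness of the canonical solution on rational triangles. On the classical triangle it is $4/3<p<4$, which corrects the range stated by Khanh and Nguyen.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation $\dbar u=f$ on the Hartogs triangles
\[
\HH_\gamma=\{(z_1,z_2)\in\C^2:\ |z_1|^\gamma<|z_2|<1\},\qquad \gamma>0.
\]
When $\gamma$ is rational we write $\gamma=m/n$ in lowest terms.

The Bergman projection $B$ of $\HH_\gamma$ is sensitive to the arithmetic of $\gamma$. By \cite{CZ16,EM17}, its range of $L^p$ boundedness on $\HH_{m/n}$ is $p_1<p<p_2$, where
\[
p_1=\frac{2m+2n}{m+n+1},\qquad p_2=\frac{2m+2n}{m+n-1},
\]
and the range shrinks to $p=2$ for irrational $\gamma$. For the $\dbar$-problem, the results closest to ours are the following.
\begin{itemize}
\item On $\HH_1$, H\"older estimates are due to Chaumat and Chollet \cite{CC91} and to Ma and Michel \cite{MM92}, and weighted Sobolev estimates to Chakrabarti and Shaw \cite{CS13}. The method of pulling the equation back to a product domain comes from \cite{MM92,CS13}.
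\item Chen and McNeal \cite{CM20} obtained $L^p$ estimates on $\HH_1$, $1\le p<\infty$, for a subclass of the closed forms. Zhang \cite{Zha24} treated all closed forms when $4\le p<\infty$.
\item Khanh and Nguyen \cite[Theorem 1.1]{KN26} found a bounded solution operator on $L^p(\HH_{m/n})$ for all $m,n$ and all $1<p<\infty$. Theirs is the only earlier proof of this result that we know.
\end{itemize}

Our purpose is to give a simpler proof of the last result. It makes no use of the arithmetic of $\gamma$, and so it yields more.

\begin{theorem}\label{thm:main}
Let $\gamma>0$ and $1\le p<\infty$. There is a bounded linear operator
\[
T:L^p_{(0,1)}(\HH_\gamma)\to L^p(\HH_\gamma)
\]
such that $\dbar Tf=f$ whenever $\dbar f=0$.
\end{theorem}

The weighted estimate \cite[Theorem 3.1]{KN26} comes at no extra cost; see Theorem \ref{thm:weighted} and Remark \ref{rem:rational}.

The proof in \cite{KN26} lifts $f$ to the finite cover $\D\times\D^*$, multiplies it by a suitable monomial, and shows that the product stays closed across the puncture. It then solves on the bidisc and averages over the deck group. The estimates come from two-weight inequalities on the disk, proved by Forelli--Rudin type bounds and a Schur test with six parameters.

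We keep from \cite{KN26} the two-term shape of the solution, with a first term that solves the equation on the disks $z_2=\text{const}$, and the observation that the pull-back of $f$ gains a power of $|z_2|$. For the second term we integrate along the orbits of the complex dilations of $\HH_\gamma$ against the kernel
\[
\frac{e^{-b\tau}}{\pi\tau}\cdot\frac{\sinh\eps\tau}{\eps\tau}.
\]
The last factor makes this kernel integrable at infinity in the imaginary direction. It grows in the real direction, but the gained power of $|z_2|$ pays for that. The formula is written on $\HH_\gamma$ itself, so no extension across the puncture and no averaging are needed. The two-weight inequalities are replaced by Minkowski's inequality.

The individual devices have precedents. Ruppenthal and Zeron \cite{RZ09} solved $\dbar$ on weighted homogeneous varieties by Cauchy integrals along the orbits of a $\C^*$-action. Multiplying the Cauchy kernel by a holomorphic weight factor is classical; see for instance \cite{BA82}.

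We then apply our operator to the canonical solution. For a closed form $f\in L^2_{(0,1)}$, this is the solution $Kf\in L^2$ orthogonal to the Bergman space $A^2$. We call $K$ \emph{bounded on $L^p$} if $\|Kf\|_p\lesssim\|f\|_p$ for all closed $f$ with coefficients in $L^2\cap L^p$.

\begin{theorem}\label{thm:canonical}
Let $K$ be the canonical solution operator of $\HH_{m/n}$, and put
\[
p_*=\frac{2m+2n}{m+n+\min\{m,n\}}.
\]
Then
\begin{itemize}
\item[(i)] $K$ is bounded on $L^p$ for $p_*<p<p_2$;
\item[(ii)] $K$ is unbounded on $L^p$ for $p\ge p_2$;
\item[(iii)] $K$ is unbounded on $L^p$ for $1<p\le p_*$.
\end{itemize}
\end{theorem}

\begin{corollary}
For $1<p<\infty$, the canonical solution on $\HH_1$ is bounded on $L^p$ exactly when $4/3<p<4$.
\end{corollary}

Part (ii) is from \cite{KN26}. Part (iii) shows that the larger range stated in \cite[Theorem 1.2(i)]{KN26} does not hold for $K$. Remark \ref{rem:compare} explains the discrepancy and recovers the estimate that is proved there.

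Section 2 contains the one identity on the disk that we need, and Section 3 proves Theorem \ref{thm:main}. Theorem \ref{thm:canonical}, which plays no part in that proof, is established in Section 4. For completeness, the Appendix proves the classical projection bound used in Section 2.

Throughout, we set
\[
a=1/\gamma,\qquad \mu=\min\{1,a\},\qquad
\|u\|_{p,\beta}^p=\int_{\HH_\gamma}|u|^p|z_2|^\beta\,dV,\qquad \|u\|_p=\|u\|_{p,0}.
\]
Since $|z_2|<1$, the norm $\|u\|_{p,\beta}$ decreases as $\beta$ increases. The norm of a form is the sum of the norms of its coefficients. Derivatives are taken in the sense of distributions, $dA$ is Lebesgue measure on $\C$, and $A^p$ denotes the holomorphic functions in $L^p$. Constants implied by $\lesssim$ depend only on the fixed parameters.

\section{Estimates for the $\dbar$-problem on disks}

Fix $1\le p<\infty$. On the unit disk $\D$ let
\[
CF(s)=\frac1\pi\int_\D\frac{F(\sigma)}{s-\sigma}\,dA(\sigma),\qquad
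PF(s)=\frac2\pi\int_\D\frac{1-|\sigma|^2}{(1-s\bar\sigma)^3}F(\sigma)\,dA(\sigma).
\]
The Cauchy transform $C$ satisfies $\di_{\bar s}CF=F$, and it is bounded on $L^p(\D)$ by Young's inequality. The operator $P$ is a bounded projection of $L^p(\D)$ onto $A^p(\D)$; see \cite{FR74} or Lemma \ref{lem:P}. (For $p>1$ the Bergman projection of $\D$ would serve equally well.) Hence
\[
S=(I-P)C
\]
is bounded on $L^p(\D)$ and satisfies $\di_{\bar s}SF=F$.

\begin{lemma}\label{lem:slice}
Let $\Omega\subset\C$ be open, and let $g_1\,d\bar s+g_2\,d\bar t\in L^p_{(0,1)}(\D\times\Omega)$ be $\dbar$-closed. With $P$ and $S$ acting in the variable $s$,
\[
\dbar(Sg_1)=g_1\,d\bar s+(g_2-Pg_2)\,d\bar t .
\]
\end{lemma}

\begin{proof}
Only the coefficient of $d\bar t$ needs proof. For $\varphi\in C_c^\infty(\Omega)$, the functions
\[
F=-\int_\Omega g_1(\cdot,t)\,\di_{\bar t}\varphi(t)\,dA(t),\qquad
G=\int_\Omega g_2(\cdot,t)\,\varphi(t)\,dA(t)
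\]
lie in $L^p(\D)$, and $\di_{\bar s}G=F$ because the form is closed. Thus $G-CF\in A^p(\D)$, and applying $I-P$ gives $SF=G-PG$. Bounded operators commute with these integrals, so this is the identity $\di_{\bar t}Sg_1=g_2-Pg_2$ tested against $\varphi(t)$. This suffices, since products $\chi(s)\varphi(t)$ span a dense set of test functions.
\end{proof}

We carry $P$ and $S$ to the disk $r\D$ by choosing $c\in\C$ with $|c|=r$ and setting
\begin{equation}\label{eq:scale}
(P_rF)(cs)=P[F(c\,\cdot)](s),\qquad (S_rF)(cs)=\bar c\,S[F(c\,\cdot)](s).
\end{equation}
Rotating the variable $\sigma$ in $C$ and $P$ shows that the choice of $c$ does not matter. On $L^p(r\D)$ these operators have norms $\|P\|$ and $r\|S\|$.

\section{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:main} is the case $\alpha=\alpha'=0$ of the following statement.

\begin{theorem}\label{thm:weighted}
Let $\gamma>0$, $1\le p<\infty$, $\alpha\in\R$ and $\alpha'>\alpha-p\mu$. There is a linear operator $T$, defined on the $(0,1)$-forms on $\HH_\gamma$ with $\|f\|_{p,\alpha}<\infty$, such that
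\[
\|Tf\|_{p,\alpha'}\lesssim\|f\|_{p,\alpha},
\]
and $\dbar Tf=f$ whenever $\dbar f=0$.
\end{theorem}

\begin{proof}
\emph{The operator.} By hypothesis the interval
\[
J=J(p,\alpha,\alpha')=\Big[\frac{\alpha+2a+2}{p}-\mu,\ \frac{\alpha'+2a+2}{p}\Big]
\]
has positive length. Choose $b\in\R$ and $\eps>0$ with $b\pm2\eps\in J$, and for $\tau\in\C$ put
\[
E(\tau)=\frac{e^{-b\tau}}{\pi\tau}\cdot\frac{\sinh\eps\tau}{\eps\tau},\qquad
\delta_\tau z=(e^{-a\tau}z_1,\,e^{-\tau}z_2).
\]
Since $E$ differs from $1/(\pi\tau)$ by an entire function, it is a fundamental solution of $\di_{\bar\tau}$.

For fixed $z_2$, the slice of $\HH_\gamma$ is the disk $|z_1|<r$ with $r=|z_2|^a$. Given $f=f_1\,d\bar z_1+f_2\,d\bar z_2$, define slice by slice
\[
v=S_rf_1,\qquad h=P_r(a\bar z_1f_1+\bar z_2f_2),
\]
and extend $h$ by zero outside $\HH_\gamma$. Our operator is
\begin{equation}\label{eq:T}
Tf(z)=v(z)+\int_\C E(\tau)\,h(\delta_\tau z)\,dA(\tau).
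\end{equation}

\emph{The estimate.} On $\HH_\gamma$, each of $r$, $|z_1|$ and $|z_2|$ is at most $|z_2|^\mu$. Integrating the bounds for $S_r$ and $P_r$ in $z_2$ therefore gives
\begin{equation}\label{eq:gain}
\|v\|_{p,\alpha-p\mu}+\|h\|_{p,\alpha-p\mu}\lesssim\|f\|_{p,\alpha}.
\end{equation}
Let $\lambda\in J$. Then $\beta=p\lambda-2a-2$ lies in $[\alpha-p\mu,\alpha']$. The real Jacobian of $\delta_\tau$ is $e^{-(2a+2)\re\tau}$, so a change of variables yields
\begin{equation}\label{eq:dilate}
\|h\circ\delta_\tau\|_{p,\alpha'}\le\|h\circ\delta_\tau\|_{p,\beta}
\le e^{\lambda\re\tau}\|h\|_{p,\beta}\le e^{\lambda\re\tau}\|h\|_{p,\alpha-p\mu}.
\end{equation}
Take $\lambda=b-2\eps$ if $\re\tau\ge0$, and $\lambda=b+2\eps$ otherwise. Then
\[
e^{\lambda\re\tau}=e^{b\re\tau-2\eps|\re\tau|},\qquad\text{while}\qquad
|E(\tau)|\lesssim\frac{e^{-b\re\tau+\eps|\re\tau|}}{|\tau|(1+|\tau|)}.
\]
By Minkowski's inequality,
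\begin{equation}\label{eq:mink}
\Big\|\int_\C|E(\tau)|\,|h\circ\delta_\tau|\,dA(\tau)\Big\|_{p,\alpha'}
\lesssim\|h\|_{p,\alpha-p\mu}\int_\C\frac{e^{-\eps|\re\tau|}}{|\tau|(1+|\tau|)}\,dA(\tau).
\end{equation}
The last integral is finite, since its integrand is at most $1/|\tau|$ for $|\tau|\le1$ and at most $e^{-\eps|\re\tau|}/(1+|\im\tau|^2)$ elsewhere. Together with \eqref{eq:gain}, this proves the estimate.

\emph{The equation.} Suppose $\dbar f=0$. Let $\Pi=\{t\in\C:\re t<0\}$ and
\[
\Psi(s,t)=(se^{at},e^t),\qquad\text{so that}\qquad \delta_\tau\Psi(s,t)=\Psi(s,t-\tau).
\]
The map $\Psi$ is a local biholomorphism of $\D\times\Pi$ onto $\HH_\gamma$. It is thus enough to show that $\dbar(Tf\circ\Psi)$ equals the closed form $\Psi^*f=g_1\,d\bar s+g_2\,d\bar t$, where
\[
g_1=e^{a\bar t}\,f_1\circ\Psi,\qquad g_2=(a\bar z_1f_1+\bar z_2f_2)\circ\Psi .
\]
For bounded open $\Omega\subset\Pi$ we have $g_1,g_2\in L^p(\D\times\Omega)$. Indeed, on $\D\times\Omega$ the map $\Psi$ has bounded multiplicity, and its real Jacobian and $|e^t|$ are comparable to $1$.

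Let $H=h\circ\Psi$ on $\D\times\C$. By \eqref{eq:scale} with $c=e^{at}$, we have $v\circ\Psi=Sg_1$ and $H=Pg_2$ for $t\in\Pi$, while $H=0$ for $t\notin\Pi$. Hence
\[
Tf\circ\Psi=Sg_1+E*H\quad\text{on }\D\times\Pi,
\]
with convolution in $t$. The truncation $H_R=H\mathbf 1_{\{|t|<R\}}$ is integrable, holomorphic in $s$ and compactly supported in $t$, so $\dbar(E*H_R)=H_R\,d\bar t$. By \eqref{eq:mink}, $|E|*|H|$ is locally integrable on $\D\times\Pi$. Letting $R\to\infty$, we get $\dbar(E*H)=Pg_2\,d\bar t$ there by dominated convergence. Adding the identity of Lemma \ref{lem:slice} gives $\dbar(Tf\circ\Psi)=\Psi^*f$.
\end{proof}

\begin{remark}\label{rem:rational}
For $\gamma=m/n$ one operator can serve all $\alpha'>\alpha-p\mu$ at once, as in \cite[Theorem 3.1]{KN26}. In this case $\delta_\tau$ and $\Psi$ have period $2\pi im$ in $\tau$ and $t$, so we may integrate in \eqref{eq:T} over the cylinder $\C/2\pi im\Z$. Write $J=[\lambda_0,\lambda_1]$, let $l=\lfloor m\lambda_0\rfloor$, and replace $E$ by
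\[
\widetilde E(\tau)=\frac{e^{-l\tau/m}}{\pi m\,(e^{\tau/m}-1)}.
\]
The numerator plays the role of the monomial in \cite{KN26}. This kernel does not depend on $\alpha'$. It is a fundamental solution on the cylinder, because its only pole there is simple, at $0$, with residue $1/\pi$. It is $O(e^{-(l+1)\re\tau/m})$ as $\re\tau\to+\infty$ and $O(e^{-l\re\tau/m})$ as $\re\tau\to-\infty$. Use \eqref{eq:dilate} with $\lambda_0<(l+1)/m$ for $\re\tau\ge0$, and with $\lambda_1>l/m$ for $\re\tau<0$. The integral in Minkowski's inequality again converges, and the rest of the proof applies with the truncation $|\re t|<R$.
\end{remark}

\section{Proof of Theorem \ref{thm:canonical}}

Now $a=n/m$ and $p_*=(2a+2)/(a+1+\mu)$.

\medskip
\noindent{\it (i) Boundedness for $p_*<p<p_2$.}
Following \cite{KN26}, we combine the weighted estimate with a bound for Toeplitz operators. We use the latter in the form given in \cite[Theorem 4.1]{KN26}, with $B$ understood as an integral operator.

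\begin{theorem}[\cite{BNRWZ22}]\label{thm:toeplitz}
If $0\le\theta\le\frac{m+n-1}{m}$ and $\frac{2m+2n}{m+n+1+m\theta}<p<p_2$, then $\|Bu\|_p\lesssim\|u\|_{p,-p\theta}$ on $\HH_{m/n}$.
\end{theorem}

We have $Kf=(I-B)Tf$ provided that $Tf\in L^2$. For $2\le p<p_2$ this holds for the operator of Theorem \ref{thm:main}, and Theorem \ref{thm:toeplitz} with $\theta=0$ gives the result.

For $p_*<p<2$, put $\theta=(2a+2)/p-(a+1)$. Then $0<\theta<\mu$ and
\[
J(p,0,-p\theta)=[a+1+\theta-\mu,\ a+1]\subset[a+1-\mu,\ a+1]=J(2,0,0).
\]
A single choice of $b$ and $\eps$ therefore makes \eqref{eq:T} bounded on $L^2$ and also gives $\|Tf\|_{p,-p\theta}\lesssim\|f\|_p$. Theorem \ref{thm:toeplitz} applies because $\mu\le(m+n-1)/m$ and $m+n+m\theta=(2m+2n)/p$. Thus, for closed $f\in L^2_{(0,1)}$,
\[
\|Kf\|_p\le\|Tf\|_p+\|BTf\|_p\lesssim\|Tf\|_{p,-p\theta}\lesssim\|f\|_p .
\]

\medskip
\noindent{\it (ii) Unboundedness for $p\ge p_2$.}
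For integers $k\ge0$ and $j$, polar coordinates show that
\begin{equation}\label{eq:monomial}
z_1^kz_2^j\in L^p(\HH_{m/n})\iff p(ak+j)+2a+2>0 .
\end{equation}
Since $\HH_{m/n}$ is a Reinhardt domain, those of these monomials that lie in $L^2$ form an orthogonal basis of $A^2$.

We recall the example of \cite{KN26}. Choose $k\ge0$ and $l\ge1$ with $nk-ml=1-m-n$, and let $u=z_1^k\bar z_2^{\,l}$. By \eqref{eq:monomial}, $z_1^kz_2^{-l}$ lies in $L^2$ but not in $L^{p_2}$. It is the only basis element not orthogonal to $u$. Hence $K\dbar u=u-cz_1^kz_2^{-l}$ with $c\ne0$. This is not in $L^p$, although $\dbar u$ is bounded.

\medskip
\noindent{\it (iii) Unboundedness for $1<p\le p_*$.}
The monomial $M=z_1^{m-1}z_2^{-n-1}$ is not in $L^2$, by \eqref{eq:monomial}. Let $\rho=|z_2|$ if $a\ge1$, and $\rho=|z_1|^{1/a}$ if $a<1$. In both cases
\[
|z_1|^{1/a}\le\rho\le|z_2|,\qquad |\nabla\rho|\lesssim\rho^{1-\mu}.
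\]
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<r\le1/4$ set $u_r=\chi(\rho/r)M$. This function and its gradient are bounded. Integration in $\arg z_1$ and $\arg z_2$ shows that $u_r$ is orthogonal to every monomial in $A^2$, since $M$ is not one of them. Therefore $K\dbar u_r=u_r$.

The form $\dbar u_r$ vanishes unless $r<\rho<2r$, and there $|z_1|<(2r)^a$ and $|z_2|>r$. Since $p(n+1)>2$ and $p\le p_*$,
\[
\|\dbar u_r\|_p^p\lesssim r^{-p\mu}\int_{|z_1|<(2r)^a}|z_1|^{p(m-1)}dA\int_{|z_2|>r}|z_2|^{-p(n+1)}dA
\lesssim r^{2a+2-p(a+1+\mu)}\le1 .
\]
Let $U_N$ be the average of $u_r$ over $r=2^{-2},\dots,2^{-N-1}$. The corresponding forms $\dbar u_r$ live on disjoint sets, so $\|\dbar U_N\|_p\lesssim N^{1/p-1}\to0$. On the other hand $K\dbar U_N=U_N$ equals $M$ on $\{\rho>1/2\}$ for every $N$. Hence $K$ is unbounded. \qed

\begin{remark}\label{rem:compare}
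Let $p_0=\frac{2m+2n}{m+n+1+\min\{m,n\}}$. The argument of \cite[Section 4]{KN26} shows that $(I-B)T$ is bounded on $L^p$ for $p_0<p<p_2$, for a suitable solution operator $T$ depending on $p$. The same holds for \eqref{eq:T}: apply Theorem \ref{thm:toeplitz} with $\theta<\mu$ close to $\mu$, and Theorem \ref{thm:weighted} with $\alpha=0$ and $\alpha'=-p\theta$. In \cite{KN26} this operator is taken to be an extension of $K$. However, for $p<2$ and closed $f\in L^2_{(0,1)}$, the difference $Tf-Kf$ is only known to lie in $A^p$. The operator $I-B$ does not annihilate $A^p$, because $M\in A^p$ and $BM=0$. By (iii), no bounded extension of $K$ exists for $p_0<p\le p_*$.
\end{remark}

\appendix
\section{An Integral Estimate on the Unit Disk}

The following lemma is a special case of the theorem of Forelli and Rudin \cite{FR74}. We include the standard proof by integral means.

\begin{lemma}\label{lem:P}
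For $1\le p<\infty$, the operator $P$ is a bounded projection of $L^p(\D)$ onto $A^p(\D)$.
\end{lemma}

\begin{proof}
Clearly $PF$ is holomorphic. If $F\in A^p(\D)$, then expanding $(1-s\bar\sigma)^{-3}=\sum_k\binom{k+2}{2}(s\bar\sigma)^k$ and integrating in polar coordinates gives $PF=F$.

For $0<x<1$ let $N_F(x)$ be the $L^p(d\theta)$ norm of $F$ on the circle $1-|s|^2=x$, and set $N_F(x)=0$ for $x\ge1$. Then $\|F\|_{L^p(\D)}^p=\frac12\int_0^\infty N_F(x)^p\,dx$. If $0<x,y<1$ and $q=\sqrt{(1-x)(1-y)}$, the integral of the Poisson kernel gives
\[
\int_0^{2\pi}\frac{d\theta}{|1-qe^{i\theta}|^3}\le\frac{2\pi}{(1-q)(1-q^2)}\le\frac{4\pi}{\max\{x,y\}^2}.
\]
By Young's inequality on the circle,
\[
N_{PF}(x)\le4\int_0^\infty\frac{y\,N_F(y)}{\max\{x,y\}^2}\,dy=4\int_0^\infty\frac{y\,N_F(xy)}{\max\{1,y\}^2}\,dy .
\]
Minkowski's inequality now yields $\|P\|\le4\int_0^\infty y^{1-1/p}\max\{1,y\}^{-2}\,dy<\infty$.
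\end{proof}

\end{document}
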